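\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Highly connected subgraphs with large chromatic number: a short proof]{A short proof for highly connected subgraphs\\ with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that for every integer $k\ge1$, every graph $G$ with $\chi(G)\ge3k$ has a $(k+1)$-connected subgraph with more than $\chi(G)-k$ vertices and chromatic number at least $\chi(G)-2k+2$. Nguyen obtained this conclusion when $\chi(G)\ge(3+\frac1{16})k$ and conjectured that $3k$ suffices. Polavarapu extended Nguyen's argument to $\chi(G)\ge 3k+1$, thereby settling a conjecture of Thomassen from 1983. Our proof consists of one minimal choice of a vertex set and one greedy coloring lemma.
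\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite and simple. We write $\chi(G)$ for the chromatic number of a graph $G$, and $G[U]$ for its subgraph induced on a set $U$. A set of vertices is \emph{stable} if it spans no edge, and is a \emph{cutset} if deleting it leaves a disconnected graph. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and no cutset of size at most $k$.

Our subject goes back to a statement of Thomassen~\cite{Tho} from 1983, which became a conjecture when its proof turned out to be incorrect.

\begin{conjecture}\label{conj}
If $k\ge1$ and $\chi(G)\ge3k+1$, then $G$ has a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge k+1$.
\end{conjecture}

For $k\ge1$ and $m\ge2$, denote by $g(k,m)$ the least chromatic number that forces a $(k+1)$-connected subgraph of chromatic number at least $m$. This function has been bounded as follows.
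\begin{itemize}
\item Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST} showed that it is finite, and in fact at most $m+O(k^3)$. Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} lowered this to $m+O(k^2)$, and Penev, Thomass\'e, and Trotignon~\cite{PTT} to $\max(m+2k-2,2k^2+1)$.
\item The first linear bound, $g(k-1,k)\le7k+1$, is due to Gir\~ao and Narayanan~\cite{GN}.
\item Nguyen~\cite{Ngu} obtained $g(k,m)\le\max(m+2k-2,\lceil(3+\frac1{16})k\rceil)$, and conjectured that the second term can be replaced by $3k$.
\item Polavarapu~\cite{Pol} replaced that term by $3k+1$, which proves Conjecture~\ref{conj}.
\end{itemize}

The last two results share most of their proof. It passes to a minimal obstruction to a precoloring problem, runs a recoloring and swapping procedure on sequences of stable sets, and then makes several further partial colorings. It ends with numerical estimates in~\cite{Ngu}, and with a case analysis of Hall's condition in~\cite{Pol}. We give a much shorter argument, which quotes no earlier result and also reaches the threshold conjectured by Nguyen.

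\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer and let $G$ be a graph with $\chi(G)\ge3k$. Then $G$ has a $(k+1)$-connected induced subgraph $H$ with
\[|V(H)|>\chi(G)-k\qquad\text{and}\qquad\chi(H)\ge\chi(G)-2k+2.\]
In particular, $g(k,m)\le\max(m+2k-2,3k)$ for all $m\ge2$.
\end{theorem}

This contains the main theorems of~\cite{Ngu} and~\cite{Pol}. To prove it, we find a $(k+1)$-connected subgraph that is weakly attached to the rest of a critical graph (Lemma~\ref{lem:conn}). If this subgraph had small chromatic number, then a coloring of the rest could be extended into it (Lemma~\ref{lem:color}).

Several ingredients are borrowed. The cost function below, the bound $2k^2$, and the plan of isolating a subgraph of a critical graph are essentially those of~\cite{PTT}, where the minimum degree has to be at least $2k^2$. The proof of Lemma~\ref{lem:conn} is the connectivity argument of~\cite[Lemma~3.2]{Ngu}, which refines that of~\cite{GN}, with the colorings removed. Without its bound on the cost, the lemma is essentially a theorem of Krone~\cite{Kro}: minimum degree $3k-1$ forces a $(k+1)$-connected subgraph on more than $2k$ vertices. Cutting color classes into pieces of small weight is an idea of~\cite{GN}. Spending one color on a stable set of large weight, coloring pieces in order of decreasing weight, and reusing a color inside its own class all occur in~\cite[Section~4]{Ngu}.

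The main new ingredient is Lemma~\ref{lem:color}, and specifically its way of cutting a color class: we take the color that is forbidden least often in the class, and split off the vertices that forbid it. This makes both the recoloring procedure and the final estimates unnecessary.

\section{Costs and forbidden colors}\label{sec:prelim}

Fix an integer $k\ge1$. Let $G$ be a graph and $U\subseteq V(G)$. The \emph{cost} of $U$ is
\[\cost(U):=\sum_{v\in U}\min\bigl(k,\,|N(v)\setminus U|\bigr),\]
where $N(v)$ is the set of neighbors of $v$ in $G$. A vertex of $U$ is \emph{heavy} if it has at least $k$ neighbors outside $U$, and \emph{light} otherwise. Each heavy vertex contributes exactly $k$ to the cost.

Suppose that each vertex $v$ of a graph is given a finite set $F(v)$ of \emph{forbidden colors}. A coloring \emph{avoids $F$} if no vertex $v$ receives a color from $F(v)$. The \emph{weight} of a vertex set $P$ is $w(P):=\sum_{v\in P}|F(v)|$.

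\section{Connectivity}\label{sec:conn}

The subgraph in Theorem~\ref{thm:main} is found using only the minimum degree.

\begin{lemma}\label{lem:conn}
Let $G$ be a graph with minimum degree $\delta\ge3k-1$. Then there is $U\subseteq V(G)$ such that $G[U]$ is $(k+1)$-connected, $|U|\ge\delta-k+2$, and $\cost(U)<2k^2$.
\end{lemma}

\begin{proof}
Choose $U$ minimal under inclusion with $|U|\ge2k$ and $\cost(U)<2k^2$; this is possible because $V(G)$ has both properties. Fewer than $2k$ vertices of $U$ are heavy, so some vertex is light. Every light vertex has at least $\delta-k+1\ge2k$ neighbors in $U$, and so
\[|U|\ge\delta-k+2\ge2k+1\ge k+2.\]
Deleting a heavy vertex $u$ from $U$ changes the cost by $\ell-k$, where $\ell$ is the number of light neighbors of $u$. Hence, by minimality, every heavy vertex has more than $k$ light neighbors.

Suppose that $G[U]$ has a cutset $Z$ with $|Z|\le k$. Partition $U\setminus Z$ into nonempty sets $A,B$ with no edges between them, named so that the vertices of $A$ contribute less than $k^2$ to $\cost(U)$. They contribute the same amount to $\cost(A\cup Z)$, so
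\[\cost(A\cup Z)<k^2+k|Z|\le2k^2.\]
Some vertex of $A$ is light, because any heavy vertex of $A$ has a light neighbor outside $Z$, which must lie in $A$. This light vertex has at least $2k$ neighbors in $U$, all of them in $A\cup Z$. Thus $|A\cup Z|\ge2k$, contrary to the minimality of $U$. This proves Lemma~\ref{lem:conn}.
\end{proof}

\section{Chromatic number}\label{sec:chi}

\subsection{A coloring lemma}
The next lemma says that in an $r$-colorable graph, each spare color pays for $r$ units of weight.

\begin{lemma}\label{lem:color}
Let $r\ge1$ and $t\ge0$ be integers, let $J$ be a graph with $\chi(J)\le r$, and let $\D$ be a set of at least $r+t-1$ colors. Suppose that $|F(v)|<r$ for every $v\in V(J)$, and that $w(V(J))<rt$. Then $J$ has a proper coloring from $\D$ that avoids $F$.
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is vacuous, so let $t\ge1$. If there is a stable set $P$ with $w(P)\ge r$ and a color $\alpha\in\D$ forbidden at no vertex of $P$, then we color $P$ with $\alpha$ and apply induction to $J\setminus P$ and $\D\setminus\{\alpha\}$. So assume that there is no such pair.

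Partition $V(J)$ into stable sets $V_1,\ldots,V_r$, possibly empty. For each $i$, take a color of $\D$ that is forbidden at as few vertices of $V_i$ as possible, say at $m_i$ vertices. Then
\begin{equation}\label{eq:split}
w(V_i)\ge m_i|\D|\ge m_i(r+t-1).
\end{equation}
Cut $V_i$ into $m_i+1$ \emph{pieces}: these $m_i$ vertices as singletons, and the (possibly empty) set of all the others. Every piece has weight less than $r$. For the singletons this is a hypothesis, and for the last piece it is the assumption just made.

Go through all the pieces in order of nonincreasing weight, giving each a color of $\D$ that has not yet been used and is forbidden at none of its vertices. If this succeeds, we are done. Suppose that it first fails at the $a$th piece, and let $b<r$ be the weight of that piece. Then $(a-1)+b\ge|\D|$, so $a+b\ge r+t$. Each of the first $a$ pieces has weight at least $b$, so
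\[rt>ab\ge(r+t-b)b=rt-(r-b)(t-b).\]
As $b<r$, it follows that $b\le t-1$.

Let $a_i$ of the first $a$ pieces come from $V_i$. We claim that
\[w(V_i)\ge b+(a_i-1)r.\]
If $a_i=0$, the right side is negative. If $a_i=1$, then $V_i$ contains a piece of weight at least $b$. If $a_i\ge2$, then \eqref{eq:split} gives $w(V_i)\ge(a_i-1)(r+b)$, since $m_i\ge a_i-1$ and $t-1\ge b$. So the claim holds, and summing it over $i$ yields
\[w(V(J))\ge rb+(a-r)r=r(a+b-r)\ge rt,\]
a contradiction. This proves Lemma~\ref{lem:color}.
\end{proof}

\subsection{Finishing the proof}
It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n:=\chi(G)-1\ge3k-1$. By passing to an induced subgraph with the same chromatic number, we may assume that every proper induced subgraph of $G$ is $n$-colorable. Then $G$ has minimum degree at least $n$. Let $U$ be given by Lemma~\ref{lem:conn}. The graph $H:=G[U]$ is $(k+1)$-connected and has at least $n-k+2>\chi(G)-k$ vertices. Put
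\[r:=\chi(G)-2k+1=n-2k+2\ge k+1,\]
and suppose for a contradiction that $\chi(H)\le r$.

Let $S$ and $X$ be the sets of heavy and of light vertices of $U$, and let $t:=2k-|S|$. Since $\cost(U)<2k^2$ and $|U|\ge2k$, we have $t\ge1$ and $X\ne\emptyset$. Hence $G\setminus X$ has a proper coloring $c$ from a set $\C$ of $n$ colors. For $v\in X$, let $F(v):=c(N(v)\setminus U)$, and let $\D:=\C\setminus c(S)$. Then $|F(v)|<k$ for all $v\in X$, and
\[w(X)\le\cost(U)-k|S|<kt,\qquad |\D|\ge n-|S|=r+t-2.\]
Any proper coloring of vertices of $X$ from $\D$ that avoids $F$ is compatible with $c$. We extend $c$ to all of $G$, in three cases.
\begin{itemize}
\item \emph{Two vertices of $S$ have the same color.} Then $|\D|\ge r+t-1$, so Lemma~\ref{lem:color} with parameters $(r,t)$ colors $G[X]$.

\item \emph{The colors on $S$ are distinct, and each lies in some $F(v)$.} Delete these colors, which are not in $\D$, from all the sets $F(v)$. The weight of $X$ is now less than
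\[kt-|S|=(k+1)t-2k\le(k+1)(t-1)\le r(t-1),\]
so Lemma~\ref{lem:color} with parameters $(r,t-1)$ colors $G[X]$.

\item \emph{The colors on $S$ are distinct, and for some $u\in S$ the color $c(u)$ lies in no $F(v)$.} Partition $U$ into $r$ stable sets, and let $I$ be the one containing $u$. Give the color $c(u)$ to all of $I\cap X$; this creates no monochromatic edge. Since $\chi(G[X\setminus I])\le r-1$ and $k\le r-1$, Lemma~\ref{lem:color} with parameters $(r-1,t)$ colors $G[X\setminus I]$ from $\D$.
\end{itemize}
In each case $G$ is $n$-colorable, a contradiction. Hence $\chi(H)\ge r+1=\chi(G)-2k+2$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

First, the bound on the weight in Lemma~\ref{lem:color} is sharp when $1\le t<r$. Take $J$ complete on $r$ vertices and $|\D|=r+t-1$, and forbid the same $t$ colors at every vertex. The total weight is $rt$, and only $r-1$ colors are usable.

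Second, since Lemma~\ref{lem:conn} does not mention colorings, it applies unchanged to the choosability $\chi_\ell$ and recovers~\cite[Proposition~5.1]{Ngu}. Let $\chi_\ell(G)=n+1\ge3k$, and assume as before that every proper induced subgraph of $G$ is $n$-choosable, so that $G$ has minimum degree at least $n$. Take $U$, $S$, and $X$ as above, and fix lists of size $n$ from which $G$ cannot be colored. After $G\setminus X$ has been colored from these lists, each vertex of $X$ has lost at most $|S|+k-1\le3k-2$ colors. Thus $G[X]$ is not $(n-3k+2)$-choosable, and the $(k+1)$-connected graph $G[U]$ has choosability at least $\chi_\ell(G)-3k+2$.

Finally, the construction in~\cite{AKSST} gives $g(k,m)\ge\max(m+k-1,2k+1)$, as noted in~\cite{Ngu}. We do not know where $g(k,m)$ lies between this bound and that of Theorem~\ref{thm:main}.

\end{document}
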